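\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Counting the bases of highly connected binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of counting bases for the highly connected members of every minor-closed class of binary matroids. If the class contains all even-cycle matroids with a blocking pair, or all of their duals, then the problem is \#P-complete at every level of connectivity. Otherwise, it can be solved in polynomial time once the connectivity is high enough.
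\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The bases of a regular matroid can be counted in polynomial time \cite{m76}, and so can those of a binary matroid of bounded branch-width \cite{h06}. For binary matroids in general, Vertigan showed that the problem is \#P-complete; a proof appears in \cite{kn25}, and \cite{s12} treats infinite fields. It is natural to ask where the boundary lies among minor-closed classes. Pendavingh \cite{p14} put forward the ``bold conjecture'' that bases can be counted in polynomial time in every minor-closed class of quadratic growth rate. We will locate the boundary exactly for the highly connected members of minor-closed classes of binary matroids. It is given by one class and its dual, and that class has quadratic growth rate.

For matroid terminology that we do not define, see Oxley \cite{o11}. To \emph{count bases in} a class is to compute the number $b(M)$ of bases of a member $M$, given a binary matrix that represents it. Hardness is with respect to polynomial-time Turing reductions.

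For $m\geq4$, let $M_m^\square$ be the binary matroid represented by the incidence matrix of $K_m$ with one extra column, which has exactly four nonzero entries. Let $\cP$ be the class of minors of these matroids, and let $\cP^*$ be the class of duals of members of $\cP$. Geelen and Nelson \cite{gn15} showed that $\cP$ is the class of \emph{even-cycle matroids with a blocking pair}. These are represented by adding one row to the incidence matrix of a graph with two special vertices, where the new row is supported on edges that meet a special vertex. They also showed that the largest simple member of $\cP$ of rank $r\geq2$ has $\binom{r+2}{2}-3$ elements.

For a class $\cM$, we write $\cM_k$ for the class of its $k$-connected members with at least $2k$ elements. The following is our main result; it is proved in Section \ref{sec:main}.

\begin{theorem}
\label{dichotomy}
Let $\cM$ be a minor-closed class of binary matroids.
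\begin{enumerate}
\item If $\cM$ contains $\cP$ or $\cP^*$, then counting bases in $\cM_k$ is \#P-complete for every $k\in\mathbb{Z}_+$.
\item Otherwise, there exists $k\in\mathbb{Z}_+$ such that every member of $\cM_k$ is graphic or cographic, and bases in $\cM_k$ can be counted in polynomial time.
\end{enumerate}
\end{theorem}

The two parts rest on the next two theorems, which are proved in Sections \ref{sec:hard} and \ref{sec:hyperplanes}, respectively. We call $M$ \emph{vertically $k$-connected} if, whenever $\lambda_M(X)\leq k-2$, one of $X$ and $E(M)-X$ is spanning. Every $k$-connected matroid is vertically $k$-connected.

\begin{theorem}
\label{hard}
For every $k\in\mathbb{Z}_+$, counting bases in $\cP_k$ is \#P-complete.
\end{theorem}

\begin{theorem}
\label{structure}
For every $m\geq4$, there exist $k,n\in\mathbb{Z}_+$ such that every vertically $k$-connected binary matroid with an $M(K_n)$-minor and no $M_m^\square$-minor is graphic.
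\end{theorem}

Theorem \ref{hard} shows that Pendavingh's conjecture fails, unless $\mathrm{FP}=\#\mathrm{P}$, even for binary matroids of arbitrarily high connectivity. In fact, it fails for every binary class that is denser than the graphic matroids. Geelen and Nelson \cite[Corollary 1.6]{gn15} proved that a class as in the next statement contains $\cP$, so we obtain the following.

\begin{corollary}
Let $\cM$ be a minor-closed class of binary matroids that, for infinitely many $r$, has a simple rank-$r$ member with more than $\binom{r+1}{2}$ elements. Then counting bases in $\cM_k$ is \#P-complete for every $k$.
\end{corollary}

Hardness also occurs in much sparser classes. Grace and van Zwam \cite[Theorem 4.4]{gvz19} showed that $M^*(K_6)$ is an excluded minor for $\cP$. Hence $M^*(K_t)\in\cP$ if and only if $t\leq5$. Since $\cP$ contains every graphic matroid, Theorem \ref{dichotomy} gives the following.

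\begin{corollary}
Let $\cM$ be the class of binary matroids with no $M(K_t)$-minor. If $t\leq5$, then bases in $\cM_k$ can be counted in polynomial time for some $k$. If $t\geq6$, then counting bases in $\cM_k$ is \#P-complete for every $k$.
\end{corollary}

Geelen, Gerards, and Whittle \cite{ggw15} announced a description of the highly connected members of minor-closed classes in terms of templates. Grace and van Zwam \cite{gvz17} determined the minimal nontrivial binary templates, one of which gives rise to $\cP$. Their work leads one to expect Theorem \ref{structure}, but our proof does not assume the announced description. The closest unconditional result that we know is the theorem of Geelen and Nelson \cite{gn15} used above, in which density plays the role of connectivity.

In Section \ref{sec:algebra}, we set up an algebra for computing with spanning forests. In Section \ref{sec:hard}, we use it to count Hamiltonian paths with members of $\cP$, and then to raise the connectivity of those members without changing the count modulo a prime. Section \ref{sec:technical} contains technical lemmas on clique minors. In Section \ref{sec:hyperplanes}, we use them to show that certain connected hyperplanes behave like the complements of vertex stars. Section \ref{sec:main} completes the proof of Theorem \ref{dichotomy}, and Section \ref{sec:vertical} gives a version for weaker notions of connectivity.

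We have not tried to optimize the value of $k$ in Theorem \ref{dichotomy}(2). We also make no claim about the members of low connectivity in that case, or about the version of Pendavingh's conjecture for partial fields.

Throughout, we identify the elements of a binary matroid with the vectors that represent them, so contraction is passage to a quotient space. For a set $X$ of vectors, $\spn{X}$ is its span, $r(X)$ is the dimension of $\spn{X}$, and $X+X=\{x+x':x,x'\in X\}$. We identify vectors in $\mathrm{GF}(2)^V$ with subsets of $V$.

\section{The Forest Algebra}
\label{sec:algebra}

Let $V$ be a finite set. The \emph{degree} of a partition of $V$ is $|V|$ minus its number of blocks. Let $\mathcal{A}(V)$ be the rational vector space with the partitions of $V$ as a basis. Define the product of two partitions to be their join if the degree of the join is the sum of their degrees, and to be $0$ otherwise. This is the graded M\"obius algebra of the partition lattice. It is commutative and associative, and its identity is the partition into singletons. Every other partition has square $0$.

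For a nonempty set $A\subseteq V$, let $[A]$ be the partition with block $A$ and all other blocks singletons. We write $[uv]$ for $[\{u,v\}]$, and so on. For a simple graph $G$ on $V$, let
\[
f(G)=\prod_{uv\in E(G)}(1+[uv]).
\]
The coefficient of a partition in $f(G)$ is the number of spanning forests whose components give that partition.

For $X\subseteq V$, regard $\mathcal{A}(V-X)$ as a subalgebra of $\mathcal{A}(V)$ by adding singleton blocks. Let $\partial_X:\mathcal{A}(V)\to\mathcal{A}(V-X)$ be the linear map that sends a partition to $0$ if one of its blocks lies in $X$, and to its restriction to $V-X$ otherwise. Then
\begin{equation}
\label{linear}
\partial_X(\alpha\beta)=\alpha\,\partial_X(\beta)\qquad\text{for all }\alpha\in\mathcal{A}(V-X).
\end{equation}
Indeed, this is clear for $\alpha=[uv]$, and such elements generate $\mathcal{A}(V-X)$.

Let $T$ be a four-element subset of $V$. Let $\omega_T$ be the linear functional that takes the value $1$ on each partition into two blocks that both meet $T$ in an odd number of points, and takes the value $0$ on all other partitions. Note that
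\begin{equation}
\label{forget}
\omega_T\circ\partial_X=\omega_T\qquad\text{if }X\cap T=\emptyset.
\end{equation}

For a connected simple graph $G$ on $V$, let $P(G,T)$ be obtained from $M(G)$ by adding the vector $T$ and contracting it. This is a member of $\cP$. Its bases are the spanning forests with two components that do not span $T$. Therefore,
\begin{equation}
\label{bases}
b(P(G,T))=\omega_T(f(G)).
\end{equation}

For distinct $a,b,c,d\in V$, let
\[
\theta(a,b,c,d)=[ab][cd]+[ac][bd]+[ad][bc]-[abc]-[abd]-[acd]-[bcd].
\]
This element corresponds to the four-point relation of Caracciolo, Sokal, and Sportiello \cite{css07}, which vanishes in their fermionic representation of forests. The functional $\omega_T$ detects it, since $\omega_T(\theta(T))=-4$ in $\mathcal{A}(T)$.

\begin{lemma}
\label{identities}
Let $a,b,c,d,x,y$ be distinct, and let $S=\{a,b,c,d\}$. Then the following hold:
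\begin{enumerate}
\item $\partial_{\{x\}}\theta(a,b,c,x)=0$,
\item $\partial_{\{x,y\}}\big(\theta(a,b,x,y)\,\theta(c,d,x,y)\big)=2\theta(S)$, and
\item $\partial_{\{x,y\}}\prod_{v\in S}(1+[xv])(1-[yv])=-16+2\theta(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the positive terms contribute $[ab]+[ac]+[bc]$, the triples containing $x$ cancel this, and $[abc]$ is sent to $0$.

For (2), let $\delta_v=[vx]-[vy]$. We have
\[
\theta(a,b,x,y)=-\delta_a\delta_b+[xy]([ab]-[ax]-[bx]),
\]
and similarly for $c$ and $d$. Since $[xy]^2=0$ and $[xy]\delta_v=0$, the product in (2) equals
\[
\delta_a\delta_b\delta_c\delta_d=\sum_{A\subseteq S}(-1)^{|A|}\,[A\cup y]\,[(S-A)\cup x].
\]
The map $\partial_{\{x,y\}}$ kills the terms with $A=\emptyset$ or $A=S$. The other terms give each partition of $S$ into two blocks twice, with the sign that it has in $\theta(S)$.

For (3), let $\sigma_i$ be the sum of $[A]$ over the $i$-element subsets $A$ of $S$. By \eqref{linear}, the left side is
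\[
(4+\sigma_2+\sigma_3+\sigma_4)(-4+\sigma_2-\sigma_3+\sigma_4)=(\sigma_2+\sigma_4)^2-(4+\sigma_3)^2.
\]
Terms of degree greater than three vanish in $\mathcal{A}(S)$, so this is $\sigma_2^2-16-8\sigma_3$. Finally, $\sigma_2^2=2([ab][cd]+[ac][bd]+[ad][bc])+6\sigma_3$.
\end{proof}

\section{Even-Cycle Matroids with a Blocking Pair}
\label{sec:hard}

In this section, we prove Theorem \ref{hard}. We may assume that $k\geq3$. Call a pair $(G,T)$ \emph{spread} if $G$ is a connected simple graph of girth greater than $k$ and $T$ consists of four vertices at pairwise distance greater than $k$.

\begin{lemma}
\label{spread}
Computing $b(P(G,T))$ for spread pairs $(G,T)$ is \#P-hard.
\end{lemma}

\begin{proof}
Let $G$ be a connected simple graph with $n$ vertices and $e$ edges, and let $s$ and $t$ be distinct vertices. Computing the number $\eta$ of Hamiltonian paths from $s$ to $t$ is \#P-hard \cite{v79}.

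Build a weighted graph $G^+$ as follows. Take two vertices $v_1,v_2$ for each vertex $v$ of $G$. For each edge $uv$ of $G$, add two new vertices, and join both of them to $u_1,u_2,v_1,v_2$. Give the four edges at one new vertex weight $1$, and give the four edges at the other weight $w$. Let $T=\{s_1,s_2,t_1,t_2\}$, and let
\[
q(w)=\omega_T\Big(\prod_{xy\in E(G^+)}\big(1+\mathrm{weight}(xy)\,[xy]\big)\Big).
\]
This is a polynomial in $w$ of degree at most $4e$. Write $\theta_{uv}=\theta(u_1,u_2,v_1,v_2)$. By \eqref{linear}, \eqref{forget}, and Lemma \ref{identities}(3),
\[
q(-1)=\omega_T\Big(\prod_{uv\in E(G)}(-16+2\theta_{uv})\Big),
\]
where the product lies in the forest algebra on $2n$ points.

Only terms of degree $2n-2$ contribute, so we consider $\theta_F=\prod_{uv\in F}\theta_{uv}$ for sets $F$ of $n-1$ edges. If $F$ contains a cycle of length $j$, then the factors from that cycle have total degree $2j$ on $2j$ points, so $\theta_F=0$. Suppose, then, that $F$ is a spanning tree. If it has a leaf other than $s$ and $t$, then $\omega_T(\theta_F)=0$ by Lemma \ref{identities}(1). Otherwise, $F$ is a Hamiltonian path from $s$ to $t$. Applying Lemma \ref{identities}(2) at each of its internal vertices gives $\omega_T(\theta_F)=2^{n-2}\omega_T(\theta(T))=-2^n$. Therefore,
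\[
q(-1)=-2^{2n-1}(-16)^{e-n+1}\,\eta.
\]

It remains to remove the weights. Let $\ell=k+1$. If $Q$ is a path of length $\ell$ from $x$ to $y$ with interior $X$, then $\partial_Xf(Q)=\ell+[xy]$. Thus $j$ internally disjoint such paths contribute
\[
(\ell+[xy])^j=\ell^j\big(1+(j/\ell)[xy]\big).
\]
Obtain $G_j$ from $G^+$ by replacing each edge of weight $1$ with $\ell$ such paths, and each edge of weight $w$ with $j$ such paths. Then $(G_j,T)$ is spread, and \eqref{bases} gives
\[
b(P(G_j,T))=\ell^{4e(\ell+j)}\,q(j/\ell).
\]
The values for $j=1,\dots,4e+1$ determine $q$, and hence $\eta$, in polynomial time.
\end{proof}

\begin{lemma}
\label{connected}
If $(G,T)$ is spread and $G$ is $(k+1)$-connected, then $P(G,T)\in\cP_k$.
\end{lemma}

\begin{proof}
Let $M=M(G)$ and $P=P(G,T)$. There are at least $2k$ elements. Since both the connectivity and the girth of $G$ exceed $k$, the matroid $M$ is $(k+1)$-connected \cite[Section 8.6]{o11}. Let $(X,X')$ be a partition of $E(G)$ with $|X|\leq|X'|$. Then $\lambda_M(X)\geq\min(|X|,k)$.

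If $|X|\geq k$, then $\lambda_P(X)\geq\lambda_M(X)-1\geq k-1$. If $|X|<k$, then $X$ is independent and $X'$ is spanning in $M$. Moreover, $X$ contains no path between two vertices of $T$, so it does not span $T$. Hence $X$ is independent and $X'$ is spanning in $P$, and $\lambda_P(X)=|X|$. Thus $P$ is $k$-connected.
\end{proof}

We now prove Theorem \ref{hard}. The device of attaching $p$ copies of a gadget so that they cancel modulo $p$ is familiar from modular counting; see, for example, \cite{fj15}.

\begin{proof}[Proof of Theorem \ref{hard}]
The problem is clearly in \#P. By theorems of Erd\H{o}s and Mader (see \cite{d17}), there are $(k+1)$-connected graphs of arbitrarily large girth. Fix one, say $J$, of girth at least $(k+1)(k+2)$. On a shortest cycle of $J$, choose a vertex $v$ and a set $A$ of $k+1$ other vertices such that these $k+2$ vertices are at pairwise distance greater than $k$.

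Let $(G,T)$ be a spread pair, and let $U=V(G)$. Note that $|U|>k$. Take a copy of $J$ for each $u\in U$, give its vertex $v$ the name $u$, and identify all of the copies along $A$. The resulting graph $L$ is $(k+1)$-connected and has girth greater than $k$. In $L$, the vertices of $U$ are at pairwise distance greater than $k$.

For a prime $p$, let $G_p$ be the union of $G$ and $p$ copies of $L$ that share only $U$. Then $G_p$ is $(k+1)$-connected. A cycle of $G_p$ that lies neither in $G$ nor in one copy of $L$ contains a path of a copy of $L$ between two vertices of $U$. So does a path between vertices of $T$ that does not lie in $G$. Therefore, $(G_p,T)$ is spread, and $P(G_p,T)\in\cP_k$ by Lemma \ref{connected}.

Let $z=\partial_{V(L)-U}f(L)$, and let $c$ be the coefficient of the identity in $z$. The coefficients of $z$ are integers, and every partition other than the identity has square $0$. Hence $z^p\equiv c^p\equiv c\pmod p$. By \eqref{linear}--\eqref{bases},
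\[
b(P(G_p,T))=\omega_T(f(G)z^p)\equiv c\cdot b(P(G,T))\pmod p.
\]

The integer $c$ counts the spanning forests of $L$ in which each component contains exactly one vertex of $U$. It can be computed by the Matrix-Tree Theorem, and $1\leq c\leq2^{|E(L)|}$. Thus, among the first $|E(L)|+|E(G)|+1$ primes, at least $|E(G)|+1$ do not divide $c$. Their product exceeds $b(P(G,T))$. By the Chinese Remainder Theorem, we can compute $b(P(G,T))$ in polynomial time from the numbers $b(P(G_p,T))$. The result follows from Lemma \ref{spread}.
\end{proof}

\section{Some Technical Lemmas: Clique Minors}
\label{sec:technical}

This section collects the tools needed for Theorem \ref{structure}. Lemmas \ref{extension}, \ref{coextension}, and \ref{link} adapt methods of Geelen and Nelson \cite{gn15} to our setting. Since $M_m^\square$ is a restriction of $M_{m+1}^\square$, we may fix $m\geq6$. Call a binary matroid \emph{admissible} if it has no $M_m^\square$-minor, and let $n_0=m(2^m+1)$.

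A \emph{clique of order $n$} in a matroid is a set of elements that forms a copy of $M(K_n)$. We identify its span with the space of even subsets of its vertex set. A \emph{model of order $n$} in $N$ is a pair $(C,Y)$ of disjoint subsets of $E(N)$ such that $C$ is independent and $Y$ is a clique of order $n$ in $N/C$. We denote this clique by $K$ and its vertex set by $V$. For $V'\subseteq V$, let $Y(V')$ be the set of edges with both ends in $V'$. For each member $Z$ of the cycle space of $K$, there is a unique $C_Z\subseteq C$ such that $Z\cup C_Z$ sums to zero in $N$. The map $Z\mapsto C_Z$ is linear.

\begin{lemma}
\label{extension}
In an admissible matroid, every element spanned by a clique of order at least $2m$ is a set of at most two vertices.
\end{lemma}

\begin{proof}
Suppose that an element is a set $T$ with $|T|\geq4$. Contract $(|T|-4)/2$ disjoint edges with both ends in $T$. The element becomes a set of four vertices in a clique of order at least $m$, which gives an $M_m^\square$-minor.
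\end{proof}

\begin{lemma}
\label{coextension}
Let $(C,Y)$ be a model of order at least $n_0$ in an admissible matroid $N$.
\begin{enumerate}
\item For each $c\in C$, there is a set $J$ of at most three vertices such that $c\notin C_Z$ for every cycle $Z$ of $K-J$.
\item If $\dim(\spn{C}\cap\spn{Y})\leq h$, then there is a set $J$ of at most $3h$ vertices such that $Y(V-J)$ is a clique in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), contract $C-c$. In suitable coordinates, each edge $uv$ is either $u+v$ or $u+v+c$; call it \emph{even} or \emph{odd}, respectively. Then $c\in C_Z$ if and only if $Z$ has an odd number of odd edges. Changing the parity of all the edges at one vertex is a change of coordinates. Triangles generate the cycle space of a complete graph, so (1) holds unless there are two vertex-disjoint odd triangles.

Suppose there are two such triangles, and let $A$ be a set of $m$ vertices containing them. Among the remaining vertices, there is a set $B$ of $m$ vertices that all have the same pattern of parities to $A$. After changing coordinates at vertices of $A$, all edges between $A$ and $B$ are even. Each of the two triangles still has an odd edge; let these be $a_1a_2$ and $a_3a_4$. Contract a perfect matching between $A$ and $B$. The remaining edges between $A$ and $B$ then include an even clique on $A$. Now contract $a_1a_2$. This leaves the clique unchanged and turns $a_3a_4$ into $\{a_1,a_2,a_3,a_4\}$, contradicting admissibility.

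For (2), the sum of $C_Z$ equals the sum of $Z$, so the sets $C_Z$ form a space of dimension at most $h$. Choose at most $h$ elements of $C$ that together meet every nonempty $C_Z$, and apply (1) to each of them.
\end{proof}

Let $N$ have ground set $E$ and a model $(C,Y)$ of order $n$. Call $X\subseteq E$ \emph{small} if $X\cap Y$ does not span $K$. In that case $Y-X$ spans $K$, since the complement of a disconnected graph is connected. In particular, one side of every partition of $E$ is small. The connectivity function does not increase under minors, so
\begin{equation}
\label{small}
r_K(X\cap Y)\leq\lambda_N(X)\qquad\text{for every small set }X.
\end{equation}

For a set $W\subseteq\spn{E}$ of vectors, not necessarily elements of $N$, let
\[
g_W(X)=r(X\cup W)+r(E-X)-r(E).
\]
This function is submodular and is at least $\lambda_N(X)$. Let $\kappa(W)$ be its minimum over all small sets, and call the small sets that attain the minimum \emph{tight for $W$}. Note that $\kappa(W)$ depends only on $\spn{W}$, that $\kappa(W)\leq r(W)$, and that adding a vector to $W$ increases $\kappa(W)$ by at most one.

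Call $W$ \emph{linked} if $\kappa(W)=|W|$. Linked sets are independent, and every independent set in the span of a linked set is linked. Suppose that $W$ is linked and $n>2|W|+1$. By \eqref{small}, the union of two tight sets is small, so it is tight by submodularity. Hence there is a largest tight set, which we denote by $X(W)$.

\begin{lemma}
\label{greedy}
Let $W$ be linked, with $n>2|W|+1$.
\begin{enumerate}
\item If $w\in\spn{E}-\spn{X(W)\cup W}$, then $W\cup w$ is linked.
\item If $\kappa(W')>|W|$, then $W'$ contains such a vector $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then some small set $X$ has $|W|\leq g_W(X)\leq g_{W\cup w}(X)\leq|W|$. Thus $X$ is tight for $W$ and $w\in\spn{X\cup W}$, a contradiction. If (2) fails, then $\kappa(W')\leq g_W(X(W))=|W|$, again a contradiction.
\end{proof}

We use the following form of Tutte's Linking Theorem, which is due to Geelen, Gerards, and Whittle.

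\begin{theorem}[{see \cite[Theorem 2.4]{gn15}}]
\label{tutte}
Let $A$ and $B$ be disjoint sets in a matroid $M$. There is a minor $M'$ on $A\cup B$ such that $M'|A=M|A$, $M'|B=M|B$, and $\lambda_{M'}(A)=\min\{\lambda_M(Z):A\subseteq Z\subseteq E(M)-B\}$.
\end{theorem}

\begin{lemma}
\label{link}
Let $N$ be admissible, with a model of order $n>n_0+8h$, and let $W$ be linked, with $|W|\leq h$. Then there is a set $I\subseteq E$ such that $W$ is independent modulo $\spn{I}$ and such that $N/I$ has a spanning clique of order at least $2m$ that is disjoint from $X(W)$.
\end{lemma}

\begin{proof}
Let $X_0=X(W)$. Suppose that some $c\in C$ lies outside $\spn{X(W)\cup W}$. Then $W\cup c$ is linked by Lemma \ref{greedy}. For $X\subseteq E-c$, the value of $g_W(X)$ in $N/c$ is one less than the value of $g_{W\cup c}(X)$ in $N$. Hence $W$ is linked in $N/c$ with respect to the model $(C-c,Y)$. By repeating this, we may assume that $C\subseteq\spn{X_1\cup W}$, where $X_1$ is tight for $W$.

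By \eqref{small}, each of $X_0\cap Y$ and $X_1\cap Y$ covers at most $2h$ vertices. Let $V_1$ be the set of the other vertices. Then $\dim(\spn{C}\cap\spn{Y(V_1)})\leq g_W(X_1)\leq h$. By Lemma \ref{coextension}(2), there is a set $V_2\subseteq V_1$ with $|V_2|\geq n-7h$ such that $Y_2=Y(V_2)$ is a clique in $N$.

Let $X\subseteq E-Y_2$. If $X$ is small, then $g_W(X)\geq|W|$. Otherwise, $E-X$ is small, and \eqref{small} gives $g_W(X)\geq r_K(Y_2)\geq h$. Now add the vectors of $W$ to $N$ as new elements, and apply Theorem \ref{tutte} to $W$ and $Y_2$. We obtain a set $I'\subseteq E-Y_2$ such that, modulo $\spn{I'}$, the set $W$ is independent, $Y_2$ is a clique, and $W\subseteq\spn{Y_2}$. Contracting a basis of $N/(I'\cup Y_2)$ as well makes $Y_2$ spanning and does not affect $\spn{Y_2}$.
\end{proof}

Let $X$ be a proper subset of $E$. An \emph{$X$-projection} is a linear map $\pi:\spn{E}\to\spn{E-X}$ that fixes $\spn{E-X}$ pointwise and whose kernel is spanned by a subset of $X$. Each basis of $N/(E-X)$ gives one. If $\pi$ and $\pi'$ are $X$-projections, then $\pi(w)+\pi'(w)\in\spn{X}\cap\spn{E-X}$ for every $w$.

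\begin{lemma}
\label{projections}
If $N$ is connected and $w\in\spn{E}-\spn{E-X}$, then there are two $X$-projections that differ on $w$.
\end{lemma}

\begin{proof}
Let $\pi$ be an $X$-projection, and let $w'=w+\pi(w)$. Since $w'\neq0$, adding $w'$ to $N$ gives a connected matroid. By Theorem \ref{tutte}, there is an independent set $I\subseteq X$, skew to $E-X$, modulo which $w'$ is a nonzero vector of $\spn{E-X}$. Extend $I$ to a basis of $N/(E-X)$, and let $\pi'$ be the resulting projection. Then $\pi'(w)+\pi(w)=\pi'(w')\neq0$.
\end{proof}

\section{Connected Hyperplanes}
\label{sec:hyperplanes}

In a highly connected graph, the connected hyperplanes are the complements of the vertex stars, and deleting a vertex costs little connectivity. We will recover this picture in admissible matroids. We say that a set \emph{contains} the model $(C,Y)$ if it contains $C\cup Y$.

\begin{definition}
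A matroid $N$ with a given model is \emph{$h$-robust} if $E(N)-X$ is spanning whenever $X$ is small and $\lambda_N(X)\leq h$.
\end{definition}

The connectivity function does not increase under restriction. Hence $N$ is $h$-robust if it is spanned by a union of $h$-robust restrictions, each of which contains the model.

\begin{lemma}
\label{hub}
For each $h\in\mathbb{Z}_+$, there exist $k,n\in\mathbb{Z}_+$ with the following property. Let $M$ be admissible and $k$-robust with respect to a model of order at least $n$. If $H$ is a connected hyperplane of $M$ that contains the model, then $M|H$ is $h$-robust.
\end{lemma}

\begin{proof}
Let $a=2^{h+2}+h+4$, let $k=h+a$, and let $n=n_0+8k+1$. Let $N=M|H$ and $D=E(M)-H$. The functions $g$ and $\kappa$ refer to $N$. If $X\subseteq H$ is small, then $X\cup D$ is small in $M$, its complement is not spanning, and $\lambda_M(X\cup D)=g_{D+D}(X)$. Therefore,
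\begin{equation}
\label{big}
\kappa(D+D)>k.
\end{equation}

Let $X_0\subseteq H$ be small, with $\lambda_N(X_0)\leq h$. Choose a small set $X$ with $X_0\subseteq X\subseteq H$ such that $\lambda_N(X)$ is minimum and, subject to this, $X$ is maximal. It suffices to show that $H-X$ spans $H$. Let $S=\spn{H-X}$, let $\Gamma=\spn{X}\cap S$, and let $B$ be a basis of $\Gamma$. Then $|B|=\lambda_N(X)\leq h$. All projections below are $X$-projections of $N$.

\begin{claim}
\label{guts}
The set $B$ is linked, and $X(B)=X$. If $W$ is linked and $B\subseteq W\subseteq S$, then $X$ is tight for $W$.
\end{claim}

\begin{proof}
We have $g_B(X)=|B|$. Let $X'$ be small, with $g_B(X')\leq|B|$. Since $B\subseteq S$, we have $g_B(X\cap X')\geq|B|$. By submodularity,
\[
\lambda_N(X\cup X')=g_B(X\cup X')\leq g_B(X')\leq|B|.
\]
The set $X\cup X'$ is small by \eqref{small}. By the choice of $X$, equality holds throughout and $X'\subseteq X$. This proves the first statement. For the second, $g_W(X)=\dim(\Gamma+\spn{W})=|W|$.
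\end{proof}

\begin{claim}
\label{phi}
Let $W$ be linked, with $B\subseteq W\subseteq S$ and $|W|\leq k$. There is a linear map $\varphi$ from $S$ to the even subsets of a finite set such that $\varphi$ is injective on $\spn{W}$ and
\begin{equation}
\label{two}
|\varphi\pi(d+d')|\leq2
\end{equation}
for all $d,d'\in D$ and every projection $\pi$.
\end{claim}

\begin{proof}
Let $I$ and a spanning clique $Y'$ of $N/I$ be given by Lemma \ref{link}. Since $X\subseteq X(W)$, we have $Y'\subseteq H-X$. Let $\varphi$ be the quotient map modulo $\spn{I}$, restricted to $S$. It is injective on $\spn{W}$. We have $\spn{I\cap X}\cap S\subseteq\spn{I}\cap\Gamma=\{0\}$, so the kernel of $\varphi$ is $\spn{I-X}$.

Let $I_\pi\subseteq X$ span the kernel of $\pi$, and let $d\neq d'$. Contract $I_\pi$, $I-X$, and $d'$ from $M$. In this minor, $Y'$ is still a clique, and $d$ is the vector $\varphi\pi(d+d')$. Thus \eqref{two} follows from Lemma \ref{extension}.
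\end{proof}

We will twice use the following observation. Suppose that $j\geq3$, that $d_0,\dots,d_j\in D$, and that the $j$ vectors $\varphi\pi(d_i+d_0)$ with $i\geq1$ are independent. By \eqref{two}, they are edges that meet pairwise. They contain no triangle, so they form a star. Hence there are distinct vertices $x_0,\dots,x_j$ such that
\begin{equation}
\label{star}
\varphi\pi(d_i+d_{i'})=\{x_i,x_{i'}\}\qquad\text{for all }i\neq i'.
\end{equation}

\begin{claim}
\label{majority}
There is a set $R\subseteq D$ such that $R+R\subseteq S$ and $\kappa(R+R)\geq h+4$.
\end{claim}

\begin{proof}
Fix $d_0\in D$ and a projection $\pi$. Let $W$ be linked, with $B\subseteq W\subseteq S$ and $|W|<k$. By \eqref{big} and Lemma \ref{greedy}, some vector $d+d_0$ lies outside $\spn{X(W)\cup W}$. So does $\pi(d+d_0)$, since $X\subseteq X(W)$. Starting from $B$, we can therefore build a linked set $W$ by adding $a$ vectors $\pi(d_1+d_0),\dots,\pi(d_a+d_0)$. Take $\varphi$ from Claim \ref{phi}, and take $x_0,\dots,x_a$ as in \eqref{star}.

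Call a vertex \emph{bad} if it lies in a set $\varphi(\gamma)$ of size at most four, with $\gamma\in\Gamma$. There are at most $2^{h+2}$ bad vertices. Suppose that $d_i+d_j\notin S$. By Lemma \ref{projections}, some projection sends $d_i+d_j$ to $\pi(d_i+d_j)+\gamma$, with $0\neq\gamma\in\Gamma$. By \eqref{two}, we have $|\{x_i,x_j\}+\varphi(\gamma)|\leq2$. Since $\varphi(\gamma)$ is nonempty, it has size at most four and contains $x_i$ or $x_j$.

Let $R$ consist of the elements $d_i$ for which $x_i$ is not bad. Then $R+R\subseteq S$. Moreover, $R+R$ spans a subspace of $\spn{W}$ of dimension $|R|-1\geq h+4$, and $W$ is linked.
\end{proof}

Fix $r_0\in R$. Let $D_0=\{d\in D:d+r_0\in S\}$, and let $D_1=D-D_0$. By Lemma \ref{projections}, for each $d\in D_1$ there are projections $\pi_d$ and $\pi'_d$ such that $\gamma_d=\pi_d(d+r_0)+\pi'_d(d+r_0)$ is a nonzero vector of $\Gamma$.

\begin{claim}
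\label{cosets}
If $d,d'\in D_1$ and $\gamma_d=\gamma_{d'}$, then $d+d'\in\spn{X}$.
\end{claim}

\begin{proof}
Suppose not, and let $y=\pi_d(d+r_0)+\pi_{d'}(d'+r_0)$. Then $y\in S$, and $y\equiv d+d'$ modulo $\spn{X}$, so $y\notin\spn{X}$. By Claim \ref{guts} and Lemma \ref{greedy}, the set $B\cup y$ is linked. By Claim \ref{majority}, it extends to a linked set $W$ by adding three vectors $r_i+r_0$, with $r_1,r_2,r_3\in R$. Take $\varphi$ from Claim \ref{phi}, and take $x_0,\dots,x_3$ as in \eqref{star} for $r_0,\dots,r_3$. The same vertices serve for every projection, since $R+R\subseteq S$.

For $e\in D$ and a projection $\pi$, let $v(e,\pi)=\varphi\pi(e+r_0)+\{x_0\}$. This set has odd size, and
\[
|v(e,\pi)+\{x_i\}|=|\varphi\pi(e+r_i)|\leq2\qquad\text{for }i=0,1,2,3.
\]
A set of odd size at least three cannot satisfy all four inequalities, so $v(e,\pi)$ is a single vertex. Since $\varphi(\gamma_d)\neq\emptyset$, it follows that $\varphi(\gamma_d)$ consists of the two vertices $v(d,\pi_d)$ and $v(d,\pi'_d)$. The same holds for $d'$. Hence $\varphi(y)=v(d,\pi_d)+v(d',\pi_{d'})$ is either $\emptyset$ or $\varphi(\gamma_d)$. This contradicts the injectivity of $\varphi$ on $\spn{B\cup y}$.
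\end{proof}

Let $Z=X\cup D_1$, which is small in $M$. Claim \ref{cosets} gives $r(Z)\leq r(X)+2^h$, and the definition of $D_0$ gives $r(E(M)-Z)\leq r(H-X)+1$. Hence $\lambda_M(Z)\leq h+2^h\leq k$. Since $M$ is $k$-robust, $E(M)-Z$ is spanning. Therefore, $r(H-X)=r(H)$.
\end{proof}

\begin{lemma}
\label{pairs}
There exist $k,n\in\mathbb{Z}_+$ with the following property. Let $M$ be admissible and $k$-robust with respect to a model of order at least $n$. Let $H$ and $H'$ be distinct connected hyperplanes that contain the model, and let $F=H\cap H'$. Then the following hold:
\begin{enumerate}
\item $M|F$ is connected and has rank $r(M)-2$, and
\item $E(M)-(H\cup H')$ has rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_1,n_1$ be given by Lemma \ref{hub} for $h=1$. Let $k$ and $n\geq n_1$ be given by Lemma \ref{hub} for $h=k_1$. Then $M|H$ and $M|H'$ are $k_1$-robust. Since $H$ is connected, $M$ has no loops.

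Choose $p\in H-H'$. Contracting $p$ does not affect $M|H'$ or the model. If $X$ is a small separator of $(M|H)/p$, then $\lambda_{M|H}(X)\leq1$, so $H-X$ spans $H$. Thus $X$ consists of loops of $(M|H)/p$. It follows that $(M|H)/p$ is connected apart from its loops, none of which is in $F$. Let $N$ be a minimal connected spanning restriction of $(M|H)/p$ that contains $F$.

The matroid $M'=(M/p)|(E(N)\cup H')$ is spanned by $H'$, so it is $k_1$-robust. It has $E(N)$ as a connected hyperplane. By Lemma \ref{hub}, $N$ is $1$-robust. Suppose there is an element $f\in E(N)-F$. Since $f$ is not a coloop of $N$, minimality implies that $N\backslash f$ is disconnected. Partition its ground set into nonempty separators $X$ and $X'$, with $X$ small. Then $X\cup f$ is small, $\lambda_N(X\cup f)\leq1$, and $X'$ is not spanning. This is a contradiction. Hence $E(N)=F$, and (1) holds.

For (2), suppose that $f$ and $f'$ are distinct vectors in $E(M)-(H\cup H')$. By (1), the sum $f+f'$ is a nonzero vector of $\spn{F}$. The matroid $M|(H\cup H'\cup\{f,f'\})$ is spanned by $H\cup H'$, so it is $k_1$-robust. It has $F\cup\{f,f'\}$ as a connected hyperplane, and this hyperplane is $1$-robust by Lemma \ref{hub}. However, within the hyperplane, $\{f,f'\}$ is a small set of connectivity one whose complement is not spanning. This is a contradiction.
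\end{proof}

We identify each hyperplane with the nonzero linear functional that vanishes on it. Bixby and Cunningham \cite{bc79} showed that the connected hyperplanes of a $3$-connected binary matroid span the space of all functionals. We need a relative form of their theorem, and we include a proof.

\begin{lemma}
\label{generate}
Let $M$ be a $3$-connected binary matroid, and let $M|Q$ be connected, with $|Q|\geq2$. Every linear functional on $\spn{E(M)}$ that vanishes on $Q$ is a sum of connected hyperplanes that contain $Q$.
\end{lemma}

\begin{proof}
Suppose not. Then some vector $z\notin\spn{Q}$ is spanned by every connected hyperplane containing $Q$. Among the hyperplanes that contain $Q$ and do not span $z$, choose $H$ so that the component $Q'$ of $M|H$ containing $Q$ is as large as possible. Let $R_1,\dots,R_t$ be the other components. By the choice of $z$, we have $t\geq1$. Each $d\in E(M)-H$ can be written uniquely as
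\[
d=z+q(d)+\rho_1(d)+\dots+\rho_t(d),
\]
with $q(d)\in\spn{Q'}$ and $\rho_i(d)\in\spn{R_i}$.

We claim that $q(d)=q(d')$ whenever $\rho_i(d)$ and $\rho_i(d')$ are both nonzero. Adding these two vectors to $M|R_i$ gives a connected matroid, which has a cocircuit containing both. Thus some hyperplane $H_i$ of $M|R_i$ spans neither of them. Let $H^-=(H-R_i)\cup H_i$. Then $d+d'\in\spn{H^-}$, and the closure of $H^-\cup d$ is a hyperplane that contains $d'$ and does not span $z$. If $q(d)\neq q(d')$, then this hyperplane has a circuit that contains $d$ and meets $Q'$. That contradicts the choice of $H$, which proves the claim.

Since $M$ is connected, some $d_1$ has $\rho_1(d_1)\neq0$. Let $D^*$ be the set of all $d$ with $q(d)=q(d_1)$. Let $R^*$ be the union of those $R_i$ for which $\rho_i$ is nonzero somewhere on $D^*$, and let $X=D^*\cup R^*$. Then $X$ is spanned by $R^*$ and $z+q(d_1)$. By the claim, $E(M)-X$ is spanned by $H-R^*$ and $z$. Hence $\lambda_M(X)\leq1$. Both $X$ and its complement have at least two elements, contradicting $3$-connectivity.
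\end{proof}

We now prove Theorem \ref{structure}.

\begin{proof}[Proof of Theorem \ref{structure}]
Let $k'$ and $n'$ be given by Lemma \ref{pairs}, with $n'\geq\max(n_0,k'+3)$. Let $k=k'+3$ and $n=n'+9$. Let $M$ be admissible and vertically $k$-connected, with a model $(C,Y)$ of order $n$. We may assume that $M$ is simple, and hence $3$-connected.

Consider any model of order at least $n'$ in $M$. If $X$ is small and $\lambda_M(X)\leq k'+1$, then $r(E(M)-X)\geq n'-1>\lambda_M(X)$. Thus $X$ is not spanning, and so its complement is. Hence $M$ is $(k'+1)$-robust with respect to every such model.

For $V'\subseteq V$ with $|V'|\geq3$, let $C(V')$ be the union of the sets $C_Z$ over the cycles $Z$ in $Y(V')$. Let $Q(V')=C(V')\cup Y(V')$. The pair $(C(V'),Y(V'))$ is a model. Each element of $C(V')$ lies in a circuit of $M|Q(V')$, and this circuit meets $Y(V')$ because $C$ is independent. Therefore, $M|Q(V')$ is connected.

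Let $\mathcal{H}$ be the set of connected hyperplanes that contain $Q(V-J)$ for some set $J$ of at most three vertices. We claim that $\mathcal{H}$ spans the space of all functionals. Consider the following functionals:
\begin{itemize}
\item[(i)] all those that vanish on $C\cup Y$;
\item[(ii)] for each $v\in V$, one that vanishes on $C\cup Y(V-v)$ and is $1$ on the edges at $v$; and
\item[(iii)] for each $c\in C$, one that is $1$ on $c$ and vanishes on $(C-c)\cup Y(V-J)$, where $J$ is given by Lemma \ref{coextension}(1).
\end{itemize}
Those of type (iii) exist because $c$ is a coloop of $M|(C\cup Y(V-J))$. A vector killed by all of these functionals lies in $\spn{C\cup Y}$ by (i), then lies in $\spn{C}$ by (ii), and then is zero by (iii). Thus the functionals span. Each of them vanishes on some $Q(V-J)$ with $|J|\leq3$, so the claim follows from Lemma \ref{generate}.

It follows that $M$ is represented by the matrix whose rows are the members of $\mathcal{H}$. We will show that each column has at most two nonzero entries, so that $M$ is graphic. Suppose that an element $e$ lies outside three distinct members $H_1,H_2,H_3$ of $\mathcal{H}$. These hyperplanes contain a common model of order at least $n-9=n'$, which we use from now on. Let $D_i=E(M)-H_i$. By Lemma \ref{pairs}(2), we have $D_i\cap D_j=\{e\}$ for $i\neq j$. Together with Lemma \ref{pairs}(1), this shows that $H_1\cap H_2$ and $H_1\cap H_3$ are distinct connected hyperplanes of $M/e$.

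Contracting $e$ does not affect the model, and it lowers the connectivity of any set by at most one. Thus $M/e$ is $k'$-robust. The set $D_1-e$ avoids both of the hyperplanes above, so it has rank at most one in $M/e$ by Lemma \ref{pairs}(2). Hence $\lambda_M(D_1)\leq r(D_1)\leq2$. But $D_1$ is small and its complement is not spanning, which contradicts the robustness of $M$.
\end{proof}

\section{Highly Connected Matroids}
\label{sec:main}

The last ingredient is the binary case of a theorem of Davies, Hatzel, Knauer, McCarty, and Ueckerdt.

\begin{theorem}[{\cite[Theorem 1]{dhkmu25}}]
\label{girth}
For each $n\in\mathbb{Z}_+$, there exists $g\in\mathbb{Z}_+$ such that every cosimple binary matroid of girth at least $g$ has an $M(K_n)$-minor or an $M^*(K_n)$-minor.
\end{theorem}

We now prove Theorem \ref{dichotomy}.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Duality preserves both $k$-connectivity and the number of bases, and a representation of $M^*$ can be computed from one of $M$ in polynomial time. Thus (1) follows from Theorem \ref{hard}.

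Suppose that $\cM$ contains neither $\cP$ nor $\cP^*$. Then there is an $m$ such that $\cM$ contains neither $M_m^\square$ nor its dual. Let $k'$ and $n$ be given by Theorem \ref{structure}, let $g$ be given by Theorem \ref{girth}, and let $k=\max(k',g,3)$. Let $M\in\cM_k$. Every circuit and every cocircuit of $M$ has at least $k$ elements \cite[Proposition 8.2.1]{o11}. By Theorem \ref{girth}, one of $M$ and $M^*$ has an $M(K_n)$-minor. By Theorem \ref{structure}, that matroid is graphic. A graph that represents it can be found in polynomial time \cite{t60}, and the Matrix-Tree Theorem then gives $b(M)$.
\end{proof}

\section{Vertical and Cyclic Connectivity}
\label{sec:vertical}

If we ask for a large clique minor, then vertical connectivity is enough, and the class $\cP^*$ no longer plays a part.

\begin{theorem}
\label{vertical}
Let $\cM$ be a minor-closed class of binary matroids. Let $\cM_{k,n}$ be the class of its vertically $k$-connected members that have an $M(K_n)$-minor.
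\begin{enumerate}
\item If $\cM$ contains $\cP$, then counting bases in $\cM_{k,n}$ is \#P-complete for all $k,n\in\mathbb{Z}_+$.
\item Otherwise, there exist $k,n\in\mathbb{Z}_+$ such that every member of $\cM_{k,n}$ is graphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Theorem \ref{structure}. For (1), use Mader's theorem (see \cite{d17}) to choose $k'\geq\max(k,3)$ such that every simple graph of minimum degree at least $k'-3$ has a $K_n$-minor. Carry out the proof of Theorem \ref{hard} with $k'$ in place of $k$. Each matroid $P(G_p,T)$ used there is vertically $k$-connected and has $M(G_p-T)$ as a restriction. The graph $G_p-T$ has minimum degree at least $k'-3$, so $P(G_p,T)\in\cM_{k,n}$.
\end{proof}

A matroid is \emph{cyclically $k$-connected} if its dual is vertically $k$-connected. By duality, Theorem \ref{vertical} also holds for cyclically $k$-connected matroids with an $M^*(K_n)$-minor, with $\cP^*$ in place of $\cP$ and cographic matroids in place of graphic ones.

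\end{document}
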